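\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Whitehead modules over subrings of a power series ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eklof and Shelah that, in ZFC, an
incomplete discrete valuation ring can have non-free Whitehead modules. The
ring is obtained in one step, by intersecting a power series ring with a purely
transcendental extension of $\mathbb{Q}$. We also give a short proof of their
companion theorem on rings whose small Whitehead modules are free.
\end{abstract}

\maketitle

An $R$-module $M$ is called \textit{Whitehead} when $\Ext_R^1(M,R)=0$. Shelah
showed that ZFC does not decide whether all Whitehead $\mathbb{Z}$-modules are
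free (cf.\ \cite{Sh}, \cite{EM}). We are concerned with the same question over
other principal ideal domains (p.i.d.'s).

Our terminology is that of \cite{ES}. Thus a p.i.d.\ is \textit{slender} if it
is neither a field nor a complete discrete valuation ring. A module is
\textit{$\kappa$-generated} if it has a set of at most $\kappa$ generators, and
\textit{$\aleph_1$-free} if its countably generated submodules are free. We will
use Pontryagin's Criterion: a torsion-free module over a p.i.d.\ is
$\aleph_1$-free if and only if its submodules of finite rank are free
(cf.\ \cite[\S IV.2]{EM}).

Becker, Fuchs and Shelah \cite{BFS} proved from V = L that Whitehead modules
over slender p.i.d.'s of cardinality $\leq\aleph_1$ are free. Eklof and Shelah
\cite{ES} then showed that the bound on the cardinality cannot be removed. Their
main theorem is the case $\kappa=\aleph_1$ of the following result of ZFC; the
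general case is \cite[Theorem 6]{ES}.

\begin{theorem}\label{one}
Let $\kappa$ be an uncountable cardinal. Then there is a slender discrete
valuation ring $R$, with $|R|=2^\kappa$, over which all $\kappa$-generated
$\aleph_1$-free modules are Whitehead. In particular, some $\aleph_1$-generated
Whitehead $R$-module is not free.
\end{theorem}

The only earlier proof we know is the one in \cite{ES}. There the ring is the
union of a chain of $2^\kappa$ rings, and each step of the chain is a localized
direct limit of polynomial rings which splits one extension. One has to show
that the rings remain principal and incomplete along the chain, and that every
extension problem over the union comes from one treated on the way.

We keep two ideas from \cite{ES}: extensions are split by means of new
indeterminates, and there are only $2^\kappa$ problems to consider. But we list
the problems in advance, as linearly independent sets of vectors over a fixed
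power series ring, and define $R$ by a single formula. So there is no chain of
rings, no direct limit, no preservation argument and no descent of modules to
subrings. That $R$ is a discrete valuation ring is immediate, and one
differentiation shows that it is incomplete. The method of intersecting a power
series ring with a field is classical, going back to Akizuki, Schmidt and Nagata
(cf.\ \cite{HRW}).

Differentiation also gives the companion theorem of \cite{ES}, without the
filtrations and stationary sets used there.

\begin{theorem}\label{two}
Let $X$ be a set of $\kappa$ indeterminates, where $\kappa$ is infinite, and let
$R$ be $\mathbb{Q}(X)[t]$ or its localization at $(t)$. Then all
$\kappa$-generated Whitehead $R$-modules are free.
\end{theorem}

These rings are p.i.d.'s of cardinality $\kappa$. So Theorem \ref{two} contains
\cite[Theorem 2]{ES}, as well as the generalization stated without proof as
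\cite[Theorem 7]{ES}. The two sections below are independent of each other.

We say that an indeterminate $x$ \textit{occurs} in a rational function if it
appears when the function is written in lowest terms. It occurs in a power
series, a vector or a set if it occurs in some coefficient, entry or member.

\section{Proof of Theorem \ref{one}}

We will define the ring, show that it has enough linear functionals to split the
required extensions, and then check that it is not complete.

Let $\lambda=2^\kappa$, let $X$ be a set of $\lambda$ indeterminates, and put
$S=\mathbb{Q}(X)[[t]]$. Let $C$ be the $S$-module of all vectors
$a=(a_i)_{i<\kappa}\in S^\kappa$ such that, for each $n$, all but finitely many
$a_i$ lie in $t^nS$. Since $\lambda^\kappa=\lambda$, we have $|S|=|C|=\lambda$,
and we can list as $Y_\alpha$ ($\alpha<\lambda$) all the non-empty $S$-linearly
independent subsets of $C$ of size $\leq\kappa$. Choose pairwise distinct
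$x_{\alpha,i}\in X$ ($\alpha<\lambda$, $i<\kappa$) so that
\begin{equation}\label{fresh}
x_{\alpha,i}\text{ does not occur in }Y_\beta\text{ for any }\beta\leq\alpha.
\end{equation}
This can be done by recursion on $\alpha$: at most $\kappa$ indeterminates occur
in each $Y_\beta$, so at most $\kappa+|\alpha|<\lambda$ are unavailable at stage
$\alpha$. Define $S$-linear maps $g_\alpha:C\to S$ by the $t$-adically
convergent sums
\[
g_\alpha(a)=\sum_{i<\kappa}a_i\,x_{\alpha,i},
\]
and, inside the quotient field of $S$, let
\[
Q=\mathbb{Q}(t)\bigl(g_\alpha(a):\alpha<\lambda,\ a\in Y_\alpha\bigr),
\qquad R=Q\cap S.
\]
A unit of $S$ which lies in $Q$ is a unit of $R$. Hence every non-zero element
of $R$ is a power of $t$ times a unit, and $R$ is a discrete valuation ring with
maximal ideal $tR=R\cap tS$.

\begin{proposition}\label{split}
If $E$ is a $\kappa$-generated $\aleph_1$-free $R$-module and
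$e\in E\setminus tE$, then there is a homomorphism $\varphi:E\to R$ with
$\varphi(e)=1$.
\end{proposition}

\begin{proof}
We begin with the usual expansion with respect to a basic submodule. Choose
$b_i\in E$ ($i<\mu$, where $\mu\leq\kappa$), with $b_0=e$, whose cosets form a
basis of $E/tE$ over $R/tR$. Since $E$ is torsion-free, induction on $n$ shows
that every $u\in E$ is congruent modulo $t^nE$ to a finite sum
$\sum_i r_{i,n}b_i$, and that the coefficients $r_{i,n}\in R$ are unique modulo
$t^n$. Taking limits in $S$, we get an $R$-linear map
\[
c:E\to C,\qquad c(u)=\bigl(\lim_n r_{i,n}\bigr)_{i<\kappa},
\]
where the entries with $i\geq\mu$ are zero. Note that $c(e)=(1,0,0,\dots)$, and
that $c(u)$ reduces modulo $t$ to the coordinate vector of $u+tE$.

We claim that if $u_1,\dots,u_m\in E$ are linearly independent over $R$, then
$c(u_1),\dots,c(u_m)$ are linearly independent over $S$. The pure closure of
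$\sum_jRu_j$ in $E$ has rank $m$, so it is free, say with basis
$v_1,\dots,v_m$. By purity the cosets $v_j+tE$ are independent over $R/tR$. Thus
the matrix with rows $c(v_j)$ has an $m\times m$ minor which is non-zero, even
modulo $t$. The $u_j$ are obtained from the $v_j$ by a square matrix over $R$ of
non-zero determinant, so the corresponding minor for the $c(u_j)$ is non-zero
too. This proves the claim.

Now let $U$ be a maximal linearly independent subset of $E$. Then
$1\leq|U|\leq\kappa$, so by the claim $c(U)=Y_\alpha$ for some $\alpha$. The
$R$-linear map $g=g_\alpha\circ c:E\to S$ takes $U$ into $Q$. Since every element
of $E$ has a non-zero scalar multiple in the span of $U$, it follows that
$g(E)\subseteq Q\cap S=R$. Finally $g(e)=x_{\alpha,0}$ is a unit of $S$, hence
of $R$, and we take $\varphi=x_{\alpha,0}^{-1}g$.
\end{proof}

For incompleteness we use the familiar Jacobian argument; condition
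\eqref{fresh} makes the Jacobian matrix block triangular.

\begin{lemma}\label{indep}
The family $(g_\alpha(a):\alpha<\lambda,\ a\in Y_\alpha)$ is algebraically
independent over $\mathbb{Q}(t)$.
\end{lemma}

\begin{proof}
Suppose that $P(z_1,\dots,z_m)=0$, where
$0\neq P\in\mathbb{Q}[t][Z_1,\dots,Z_m]$ and $z_j=g_{\alpha_j}(a^j)$ for
distinct pairs $(\alpha_j,a^j)$ with $a^j\in Y_{\alpha_j}$. We may assume that
$P$ has the least possible total degree in the $Z_j$, and that every $Z_j$
appears in it. As the characteristic is zero, the elements
$d_j=(\partial P/\partial Z_j)(z_1,\dots,z_m)$ of $S$ are then all non-zero.

Let $\alpha$ be the largest of the $\alpha_j$. For $i<\kappa$, let
$\partial/\partial x_{\alpha,i}$ act on $S$ coefficientwise; this is a
$t$-adically continuous derivation which vanishes on $\mathbb{Q}[t]$. By
\eqref{fresh}, it takes $z_j$ to $a^j_i$ if $\alpha_j=\alpha$, and to $0$ if
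$\alpha_j<\alpha$. Applying it to $P(z_1,\dots,z_m)=0$, we obtain
\[
\sum_{j:\,\alpha_j=\alpha}d_j\,a^j_i=0\qquad\text{for all }i<\kappa.
\]
This contradicts the linear independence of $Y_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Lemma \ref{indep}, the $g_\alpha(a)$ with $a\in Y_\alpha$ are distinct
elements of $R$, so $|R|=\lambda$. The lemma also shows that $Q$ is a rational
function field over $\mathbb{Q}$ with $t$ as one of its variables, so $1+t$ is
not a square in $Q$. Therefore the binomial series for $(1+t)^{1/2}$, whose
partial sums lie in $\mathbb{Q}[t]\subseteq R$, has no limit in $R$. Thus $R$ is
slender.

Let $M$ be $\kappa$-generated and $\aleph_1$-free. Consider an exact sequence
\[
0\to R\to E\to M\to 0,
\]
and let $e\in E$ be the image of $1$. Then $E$ is $\kappa$-generated, and
$e\notin tE$ because $M$ is torsion-free. A countably generated submodule $N$ of
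$E$ is free, since $N\cap Re$ and the image of $N$ in $M$ are both free. So
Proposition \ref{split} applies, and $\varphi$ splits the sequence. Hence $M$ is
Whitehead.

For the last assertion it suffices to recall that there is a non-free
$\aleph_1$-free module with $\aleph_1$ generators. We include an example, a
variant of the standard argument for the Baer--Specker group. Choose
$A\subseteq tR$ of size $\aleph_1$ with $0\in A$, and let $M$ be the
$R$-submodule of $R[[T]]$ generated by the series $f_{s,n}=T^n/(1-sT)$ ($s\in A$,
$n\in\omega$). A submodule of finite rank embeds, by truncation, in $R^n$ for
some $n$; so $M$ is $\aleph_1$-free. The $f_{s,0}$ are linearly independent
(Vandermonde), so $M$ has rank $\aleph_1$. But $f_{s,n}=f_{0,n}+sf_{s,n+1}$, so
$M/tM$ has countable dimension and $M$ is not free.
\end{proof}

\section{Proof of Theorem \ref{two}}

The rings are those of \cite{ES}, and so is the idea of mapping the relations of
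a module to new indeterminates. What we add is that the derivative of an
extension of this map splits the presentation.

Only finitely many $x\in X$ occur in any one element of $R$, and each
$\partial/\partial x$ maps $R$ into $R$. Let $M=F/K$ be Whitehead, where $F$ is
free on $\{e_i:i<\kappa\}$. Then $K$ has a basis
\[
w_\alpha=\sum_i a_{\alpha,i}e_i\qquad(\alpha<\mu)
\]
for some cardinal $\mu\leq\kappa$, each sum being finite. Choose distinct
$x_\beta\in X$ ($\beta<\mu$) such that $x_\beta$ does not occur in any
$a_{\alpha,i}$ with $\alpha\leq\beta$; at each stage fewer than $\kappa$
indeterminates are unavailable. Write $\partial_\beta$ for
$\partial/\partial x_\beta$.

Since $\Ext^1_R(M,R)=0$, the homomorphism $K\to R$ given by
$w_\alpha\mapsto x_\alpha$ extends to $F$. That is, there are $y_i\in R$ with
\begin{equation}\label{system}
\sum_i a_{\alpha,i}\,y_i=x_\alpha\qquad(\alpha<\mu).
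\end{equation}
Define a homomorphism $\rho:F\to K$ by the finite sums
$\rho(e_i)=\sum_{\beta<\mu}(\partial_\beta y_i)w_\beta$. The coefficient of
$w_\beta$ in $\rho(w_\alpha)$ is $\sum_ia_{\alpha,i}\,\partial_\beta y_i$. If
$\beta\geq\alpha$, then $\partial_\beta a_{\alpha,i}=0$ for all $i$, so by
\eqref{system} this coefficient equals $\partial_\beta x_\alpha$. Hence
\[
\rho(w_\alpha)\in w_\alpha+\sum_{\beta<\alpha}Rw_\beta .
\]
It follows that $\rho$ restricts to an automorphism of $K$: it preserves the
leading term of every non-zero element of $K$, and $w_\alpha\in\rho(K)$ by
induction on $\alpha$. Therefore $F=K\oplus\ker\rho$, and $M\cong\ker\rho$ is
free. \qed

\begin{thebibliography}{9}

\bibitem{BFS} T. Becker, L. Fuchs and S. Shelah, \textit{Whitehead modules over
domains}, Forum Math. \textbf{1} (1989), 53--68.

\bibitem{EM} P. C. Eklof and A. H. Mekler, \textit{Almost Free Modules:
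Set-theoretic Methods}, North-Holland, 1990.

\bibitem{ES} P. C. Eklof and S. Shelah, \textit{Whitehead modules over large
principal ideal domains}, Forum Math. \textbf{14} (2002), 477--482. Theorem
numbers refer to arXiv:math/0011230.

\bibitem{HRW} W. Heinzer, C. Rotthaus and S. Wiegand, \textit{Integral Domains
Inside Noetherian Power Series Rings: Constructions and Examples}, Amer. Math.
Soc., 2021.

\bibitem{Sh} S. Shelah, \textit{Infinite abelian groups, Whitehead problem and
some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\end{thebibliography}

\end{document}
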